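\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Rationality of Chern-Simons invariants]{Rationality of
Chern-Simons Invariants of Hyperbolic 3-Manifolds without $K$-theory}
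\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of the rationality theorem of Neumann and
Yang \cite{NY1} for Chern-Simons invariants. The proof uses neither Bloch
groups nor algebraic $K$-theory, and it includes a proof of the one case of
Borel's theorem that it needs.

Hyperbolic 3-manifolds are taken to be complete, oriented and of finite
volume, with cusps allowed. Write such a manifold as $M=\H^3/\Pi$ with
$\Pi\subset PSL_2(\C)$, and let $\Pi^{(2)}$ be the subgroup generated by the
squares. The traces of $\Pi^{(2)}$ generate a number field $k(M)\subset\C$,
the {\em invariant trace field}. A number field in $\C$ is {\em CM-embedded}
if it is a non-real quadratic extension of a totally real field. Its other
embeddings are allowed to be real. The Chern-Simons invariant
$CS(M)\in\R/\pi^2\Z$ is that of \cite{chern-simons} for closed $M$ and that
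of Meyerhoff \cite{meyerhoff} for cusped $M$. It is called {\em rational} if
it vanishes modulo $\pi^2\Q$.

\begin{thmA}[Neumann--Yang]
If $k(M)$ is CM-embedded, then $CS(M)$ is rational.
\end{thmA}

The proof in \cite{NY1} rests on four substantial results: the existence of
a Bloch invariant of $M$ over $k(M)$ \cite{NY2}, the dilogarithm formula for
$CS(M)$ \cite{dupont,NY2}, the comparison of the Bloch group with $K_3$
\cite{bloch,suslin}, and Borel's computation of $K_3$ \cite{borel1,borel2}.
None of them is used in the proof of Theorem A given here, which runs as
follows. A finite cover of $M$, with its cusps capped off, has a class
$z\in H_3(SL_2(\Qb);\Q)$. The hypothesis makes every Galois conjugate of
$z+\bar z$ invariant under complex conjugation, so all these conjugates have
volume zero. This forces $z+\bar z=0$. As $z$ and $\bar z$ have the same
Chern-Simons invariant, that invariant is rational.

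The step from zero volumes to zero class is Theorem \ref{borel}. It is a
special case of a theorem of Borel and Yang \cite{borel-yang}, and a reader
willing to quote it needs only sections 1 and 4. The proof in
\cite{borel-yang} depends on the theory of automorphic forms, and the recent
one of Bader and Sauer \cite{bader-sauer} on filling inequalities and unitary
representations. In section 2 we prove the case we need from Minkowski's
lemma, the unit theorem, van Est's theorem, and the uniqueness of the
shortest vector in a closed affine subspace of Hilbert space.

The closest earlier argument is Reznikov's \cite{reznikov}. He used Borel's
theorem to control Chern-Simons invariants by the volumes of Galois
conjugates, and obtained Theorem A for closed arithmetic manifolds defined by
quadratic forms. The use of traces to control the Galois action on the class
of $M$ appears in Neumann's \cite{neumann2}, in an argument joint with
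Zickert, and absolute homology classes of cusped manifolds were constructed
in \cite{neumann1,zickert}. Square integrable representatives in arithmetic
cohomology go back to Garland \cite{garland} and Borel \cite{borel1}.
Rigidity of first cohomology under a dense commensurator was proved by Shalom
\cite{shalom}, and Koberda and Mj \cite{koberda-mj} use uniqueness of
harmonic 1-forms to get invariance under a commensurator. To our knowledge,
the proof in section 2 is new.

Neumann and Yang deduce Theorem A from the following statement about the
Bloch group $\B(F)$ of a number field $F$.

\begin{thmB}[Neumann--Yang]
Let $F\subset\C$ be a non-real number field with $\overline F=F$, and let
$\B_\pm(F)$ be the $\pm1$ eigenspaces of complex conjugation on
$\B(F)\otimes\Q$. Suppose that $F$ has $r_2$ conjugate pairs of non-real
embeddings, and that $r_2'$ of these pairs commute with complex conjugation.
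Then
$$\rank\B_\pm(F)=\tfrac12(r_2\mp r_2').$$
\end{thmB}

We do not need Theorem B for Theorem A. In section 3 we recover it by
computing a trace. There, and only there, we quote Borel's theorem in its
full form, as \cite{NY1} does.

\section{Hyperbolic 3-manifolds and group homology}

Homology is taken with rational coefficients unless others are shown, and
the homology of a matrix group is that of the underlying discrete group. We
regard $\Qb$ as a subfield of $\C$ and write $\delta$ for complex
conjugation. The following standard observation (cf.\ \cite{dupont-sah})
will dispose of the cusps, both here and in section 2.

\begin{lemma}\label{scaling}
Let $E\subset\C$ be a field and $D\subset E^*$ a subgroup containing $2$.
Let $B_D$ be the group of matrices
$\left(\begin{smallmatrix}t&x\\0&t^{-1}\end{smallmatrix}\right)$ with
$t\in D$, $x\in E$. The inclusion of the diagonal subgroup $D\to B_D$ is an
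isomorphism on rational homology.
\end{lemma}

\begin{proof}
The unipotent subgroup $N\cong E$ has $H_j(N)=\wedge^j_\Q E$, on which
$2\in D$ acts as multiplication by $4^j$. As $D$ is abelian, this action
induces the identity on $H_i(D;H_j(N))$. These groups therefore vanish for
$j>0$, and the Hochschild--Serre spectral sequence gives the result.
\end{proof}

Let $P$ be the group $B_D$ for $E=\Qb$ and $D=2^\Z$. By the lemma,
$$H_2(P)=H_3(P)=0.$$
The group $P$ is Galois invariant and normal in the upper triangular subgroup
of $SL_2(\Qb)$. Hence each nontrivial unipotent subgroup of $SL_2(\Qb)$ lies
in exactly one conjugate of $P$, determined by its fixed line.

Put $k=k(M)$. The preimage of $\Pi^{(2)}$ in $SL_2(\C)$ is finitely generated
and irreducible, with traces in $k$. It can thus be conjugated into $SL_2$ of
a ring of $S$-integers of a number field \cite[\S3.2]{MR}. The kernel of
reduction modulo an odd prime of this ring has no element of trace $-2$. So it
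maps isomorphically onto a subgroup of finite index in $\Pi$, and its
parabolic elements are unipotent. We replace $M$ by the corresponding finite
cover, keeping the field $k$. Then:
\begin{itemize}
\item[$(*)$] the holonomy of $M$ lifts to a representation
$\rho\colon\pi_1M\to SL_2(\Qb)$ whose traces lie in $k$ and whose cusp
subgroups are unipotent.
\end{itemize}

Let $M_0$ be the compact manifold left after removing standard cusp
neighbourhoods, with boundary tori $T_i$. Let $P_i$ be the conjugate of $P$
containing $\rho(\pi_1T_i)$. Attach to each $T_i$ the mapping cylinder of the
map $T_i\to K(P_i,1)$. We call these cylinders the {\em caps}, and the
resulting space $Z$. (For closed $M$ we have $Z=M$.) The caps have no $H_2$
or $H_3$, so
$$H_3(Z)\cong H_3(Z,\text{caps})\cong H_3(M_0,\partial M_0).$$
By van Kampen's theorem, $\rho$ and the inclusions of the $P_i$ define a
homomorphism $\pi_1Z\to SL_2(\Qb)$. It carries the fundamental class of $M_0$
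to a class
$$z=z(\rho)\in H_3(SL_2(\Qb)).$$

\begin{proposition}\label{galois}
For $\sigma\in\Gal(\Qb/\Q)$, the class $\sigma z$ depends only on $\sigma|k$.
\end{proposition}

\begin{proof}
The construction of $z(\rho)$ makes sense for any representation taking the
cusp subgroups to nontrivial unipotent groups. An inner or Galois
automorphism $\phi$ of $SL_2(\Qb)$ carries the groups $P_i$ for $\rho$ to
those for $\phi\rho$, so $z(\phi\rho)=\phi_*z(\rho)$. If $\sigma|k=\tau|k$,
the irreducible representations $\sigma\rho$ and $\tau\rho$ have the same
character, so they are conjugate in $SL_2(\Qb)$. Inner automorphisms act
trivially on homology, whence $\sigma z=\tau z$.
\end{proof}

\section{Borel's theorem for $SL_2$}

Let $o\in\H^3$ be the point fixed by $SU(2)$. The signed volume of the
geodesic simplex with vertices $g_0o,\dots,g_3o$ is a continuous homogeneous
cocycle on $SL_2(\C)$. It defines $\vol\colon H_3(SL_2(\C))\to\R$. Since
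$\delta$ acts on $\H^3$ as a reflection fixing $o$,
\begin{equation}\label{odd}
\vol(\delta w)=-\vol(w).
\end{equation}

\begin{theorem}\label{borel}
If $w\in H_3(SL_2(\Qb))$ and $\vol(\sigma w)=0$ for all
$\sigma\in\Gal(\Qb/\Q)$, then $w=0$.
\end{theorem}

A cycle representing $w$ involves finitely many matrices. So $w$ comes from
$H_3(SL_2(\O))$, where $\O$ is the ring of $S$-integers of a number field $L$
and $S$ is a finite set of places containing the infinite ones. Enlarging $L$
and $S$, we assume that $L$ is totally imaginary and $\O$ is a principal
ideal domain. Put
$$L_S=\prod_{v\in S}L_v,\qquad \Gamma=SL_2(\O)\ \subset\
\Lambda=SL_2(L)\ \subset\ G=SL_2(L_S),$$
and let $B\subset\Lambda$ be the upper triangular subgroup. Then $\Gamma$ is
discrete in $G$ and commensurable with its $\Lambda$-conjugates. Also
$\Lambda$ is dense in $G$, because $L$ is dense in $L_S$ and elementary
matrices generate $G$.

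We begin with the classical reduction theory of $\Gamma$, in the form we
need.

\begin{lemma}\label{reduction}
There is a locally finite Borel fundamental domain $\F$ for $\Gamma$ in $G$
with the following property. Define $r\colon G\to\Gamma$ by $g\in r(g)\F$.
For each compact $Q\subset G$, the set $r(gQ)$ lies in a single left coset
of $B$ for all $g$ outside a set that is compact modulo $\Gamma$.
\end{lemma}

\begin{proof}
For $x\in L_S^2$ put $|x|=\prod_v|x|_v$, where $|x|_v$ is the squared
Hermitian norm if $v$ is complex, and the larger of the normalized absolute
values of the two coordinates if $v$ is finite. By the product formula,
$|x|\ge1$ for nonzero $x\in\O^2$, and
\begin{equation}\label{det}
|g^{-1}x|\,|g^{-1}y|\ \ge\ \prod_{v\in S}|\det(x,y)|_v\ \ge\ 1
\end{equation}
for $g\in G$ and linearly independent $x,y\in\O^2$. Let $e=(1,0)^t$ and
$$m(g)=\inf_{\gamma\in\Gamma}|g^{-1}\gamma e|,\qquad
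U=\{g\in G:|g^{-1}e|<2m(g)\}.$$
The function $m$ is positive, continuous and left $\Gamma$-invariant. So $U$
is open and $\Gamma U=G$. Choose relatively compact open sets $U_n\subset U$
which inject into $\Gamma\backslash G$ and whose images form a locally finite
cover. Take $\F=\bigcup_n\bigl(U_n-\bigcup_{j<n}\Gamma U_j\bigr)\subset U$.

Given $Q$, choose $C$ with $|q^{\pm1}x|\le C|x|$ for all $q\in Q$ and all
$x$. For $q\in Q$, the vector $x=r(gq)e$ satisfies
$$|g^{-1}x|\le C\,|(gq)^{-1}x|<2C\,m(gq)\le2C^2m(g).$$
If $m(g)<\epsilon:=1/(2C^2)$, then \eqref{det} shows that all these vectors
are proportional. This says that $r(gQ)$ lies in one coset of $B$.

It remains to see that $\{m\ge\epsilon\}$ is compact modulo $\Gamma$, which
is Mahler's criterion. Since $G$ preserves the measure on $L_S^2$,
Minkowski's lemma provides a nonzero $x\in\O^2$ with $g^{-1}x$ in a compact
set independent of $g$. As $\O$ is principal, $x=a\gamma e$ with $a\in\O$ and
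$\gamma\in\Gamma$, so $m$ is bounded above by a constant $m_0$. Now let
$g\in U$ have $m(g)\ge\epsilon$. Write $g=n\diag(t,t^{-1})\kappa$, with $n$
upper unipotent and $\kappa$ in the standard maximal compact subgroup. Then
$\prod_v|t|_v^{-1}=|g^{-1}e|\in[\epsilon,2m_0]$. By the $S$-unit theorem, a
diagonal element of $\Gamma$ moves $t$ into a fixed compact subset of
$L_S^*$. Since $L_S/\O$ is compact, a unipotent element of $\Gamma$ then
moves $n$ into a fixed compact set.
\end{proof}

We shall represent cohomology classes by functions on $G^4$. Let
$\Delta\subset\Lambda$ be discrete in $G$. Let $f$ be a locally integrable
function on $G^4$ which, almost everywhere, is invariant under left
translation by $\Delta$ and satisfies the homogeneous cocycle identity. Write
$f(\mu_0,\dots,\mu_3)$ for its integral against a product of measures. If
$\mu$ is a probability measure on $G$ with bounded, compactly supported
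density, then
$$f_\mu(g_0,\dots,g_3)=f(g_0\mu,\dots,g_3\mu)$$
is an everywhere defined $\Delta$-invariant cocycle. We say that $f$ {\em
represents} the class of $f_\mu|\Delta^4$ in $H^3(\Delta;\R)$. This class
does not depend on $\mu$, since $f_\nu-f_\mu$ is the coboundary of
$$\sum_{j=0}^2(-1)^jf(g_0\mu,\dots,g_j\mu,g_j\nu,\dots,g_2\nu).$$
In particular, for $g\in\Lambda$ the translate $gf$ represents the conjugate
class in $H^3(g\Delta g^{-1};\R)$, as one sees by using $g\mu$ for $gf$. Note
also that the value of the class on any given cycle is continuous in
$f\in L^1_{\rm loc}(G^4)$.

\begin{proposition}\label{continuous}
For every $c\in H^3(\Lambda;\R)$, the class $c|\Gamma$ is the restriction of
a continuous cohomology class of $G$.
\end{proposition}

\begin{proof}
We first find a square integrable representative. The Weyl element fixes
$c$, but it inverts the diagonal subgroup $L^*$ and so acts by $-1$ on
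$H^3(L^*;\R)=\Hom(\wedge^3L^*,\R)$. Thus $c|L^*=0$, and $c|B=0$ by Lemma
\ref{scaling}. Choose a homogeneous cocycle for $c$, also written $c$. On
$B^4$ it is the coboundary of a $B$-invariant function on $B^3$. Extend this
function $\Lambda$-invariantly to triples lying in one left coset of $B$, and
by zero to all other triples. After subtracting its coboundary, $c$ vanishes
on every quadruple lying in one left coset of $B$. Put
$$f(g_0,\dots,g_3)=c\bigl(r(g_0),\dots,r(g_3)\bigr).$$
This is a $\Gamma$-invariant cocycle, locally bounded because $\F$ is locally
finite. It represents $c|\Gamma$, since $f_\mu=c$ on $\Gamma^4$ when $\mu$ is
concentrated on $\F$. Let $h_i=g_0^{-1}g_i$. On the part of
$\Gamma\backslash G^4$ where $(h_1,h_2,h_3)$ lies in a given compact set, $f$
has compact support by Lemma \ref{reduction}. Hence there is a positive
continuous function $W$ of $(h_1,h_2,h_3)$, decaying fast enough that
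$$\int_{\Gamma\backslash G^4}f^2\,W<\infty.$$
Both $W$ and Haar measure on $G^4$ are invariant under left translation by
$G$.

Now let $\Delta$ be any subgroup of finite index in a $\Lambda$-conjugate of
$\Gamma$. Let $A_\Delta$ be the set of cocycles in the Hilbert space
$L^2(\Delta\backslash G^4,W)$ that represent $c|\Delta$. It contains a
translate of $f$. It is a closed affine subspace, since convergence in this
Hilbert space implies convergence in $L^1_{\rm loc}$. So it has a unique
element $f^\Delta$ of least norm. Translation by $g\in\Lambda$ maps
$A_\Delta$ isometrically onto $A_{g\Delta g^{-1}}$, because conjugation fixes
$c$. By uniqueness,
\begin{equation}\label{natural}
gf^\Delta=f^{g\Delta g^{-1}}.
\end{equation}

Suppose that $\Delta'$ is normal and of finite index in $\Delta$. By
\eqref{natural}, $f^{\Delta'}$ is $\Delta$-invariant. It then lies in
$A_\Delta$, since restriction $H^3(\Delta;\R)\to H^3(\Delta';\R)$ is
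injective. But $A_\Delta\subset A_{\Delta'}$, and the two norms are
proportional on $A_\Delta$. Therefore $f^{\Delta'}=f^\Delta$. Every subgroup
of finite index contains a normal one, so commensurable groups $\Delta$ have
the same $f^\Delta$. Now \eqref{natural} gives $gf^\Gamma=f^\Gamma$ for all
$g\in\Lambda$.

Finally take $\mu$ with continuous density. The cocycle $(f^\Gamma)_\mu$ is
continuous and $\Lambda$-invariant, hence $G$-invariant by density, and its
restriction to $\Gamma$ has class $c|\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
The continuous real cohomology of $G$ is the exterior algebra on the volume
classes of its factors $SL_2(\C)$. This is a standard local fact
\cite[Chapters IX, X]{borel-wallach}. By van Est's theorem the complex
factors contribute the invariant forms on a product of copies of $\H^3$. A
$p$-adic factor contributes nothing, as it acts on a tree with compact
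stabilizers and a segment as quotient.

So by Proposition \ref{continuous}, the value on $w$ of any
$c\in H^3(\Lambda;\R)$ is a linear combination of numbers $\vol(\sigma w)$.
These all vanish, so $w$ is already zero in $H_3(\Lambda)$.
\end{proof}

\section{Proof of Theorem B}

Let $V$ be the space of real functions $u$ on the set of embeddings
$\tau\colon F\to\C$ that satisfy $u(\delta\tau)=-u(\tau)$. Let $D_2$ be the
Bloch--Wigner dilogarithm. Borel's theorem \cite{borel1,borel2}, combined
with the work of Bloch and Suslin \cite{bloch,suslin}, states that
$\beta\mapsto(\tau\mapsto D_2(\tau\beta))$ is an isomorphism
$\B(F)\otimes\R\to V$.

For non-real $\tau$, let $u_\tau\in V$ be $1$ at $\tau$, $-1$ at $\delta\tau$
and $0$ elsewhere. Choosing one $\tau$ from each conjugate pair gives a basis
of $V$. Conjugation on $\B(F)$ corresponds to $u_\tau\mapsto u_{\tau\delta}$.
We never have $\tau\delta=\tau$, since $F$ is not real. So the diagonal entry
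at $u_\tau$ is $-1$ if $\tau\delta=\delta\tau$, and $0$ otherwise. An
involution of trace $-r_2'$ on a space of dimension $r_2$ has $\pm1$
eigenspaces of dimensions $\frac12(r_2\mp r_2')$.\qed

\section{Chern-Simons invariants and the proof of Theorem A}

Let $\theta=g^{-1}dg$ be the Maurer--Cartan form of $SL_2(\C)$, and put
$$\alpha=\frac1{24\pi^2}\Re\tr\theta^3.$$
This is a closed left invariant 3-form with integral periods. An integral
homology class of degree 3 of the discrete group $SL_2(\C)$ is given by a
cycle carrying a flat $SL_2(\C)$-bundle. The bundle has a section $s$ over
the cycle, as the Lie group $SL_2(\C)$ is 2-connected, and $\int s^*\alpha$
modulo $\Z$ depends only on the class \cite{cheeger-simons}. Extending to
rational classes, we get the Cheeger--Chern--Simons homomorphism
$\cs\colon H_3(SL_2(\C))\to\R/\Q$. Since $\delta^*\alpha=\alpha$,
\begin{equation}\label{even}
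\cs(\delta w)=\cs(w).
\end{equation}

We recall the definition of $CS(M)$ from \cite{meyerhoff} (see also
\cite[\S2.1]{lee}). One integrates the Chern-Simons form of the Levi-Civita
connection over an orthonormal frame field that is {\em linear} in the cusps.
This means that in upper half space, with the cusp at $\infty$, the frame has
constant Euclidean directions, one of them vertical. The frame field may be
singular along a link, in which case a multiple of the torsion of the link is
added. Both terms are multiplied by the degree when we pull back to a finite
cover. Thus the passage to a cover in section 1 does not affect rationality.
On that cover no singularities will be needed.

\begin{proposition}\label{formula}
If $M$ satisfies $(*)$, then $CS(M)\equiv\pm4\pi^2\cs(z)$ modulo $\pi^2\Q$.
\end{proposition}

\begin{proof}
We identify $SL_2(\C)\to\H^3$, $g\mapsto go$, with the spin frame bundle. A
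spin frame field on $M$ is then a $\rho$-equivariant section
$s\colon\H^3\to SL_2(\C)$. Such a map is also a section of the flat bundle of
$\rho$.

Let $B^+\subset SL_2(\C)$ be the group of upper triangular matrices with
positive diagonal. It is contractible and acts simply transitively on $\H^3$.
The form $\alpha$ vanishes on every coset $gB^+$, because the upper
triangular Lie algebra has complex dimension 2. If the $i$-th cusp is at
$g_i\infty$, then the coset $g_iB^+$ is preserved by $P_i$, and in particular
by the cusp subgroup. It therefore defines a linear frame field on that cusp.
As $SU(2)$ is 2-connected, these fields extend to a spin frame field $s$ on
all of $M$.

Write $\theta=\omega+\eta$ with $\omega$ skew-Hermitian and $\eta$ Hermitian.
Then $\omega$ is the Levi-Civita connection, and $d\theta=-\theta^2$ gives
$d\omega=-\omega^2-\eta^2$. In the expansion of $\tr\theta^3$, the terms of
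even degree in $\eta$ are real and the others are imaginary. So we have the
well-known identity (cf.\ \cite{yoshida})
$$\tfrac12\tr\bigl(\omega\,d\omega+\tfrac23\omega^3\bigr)
=-\tfrac16\tr(\omega^3+3\omega\eta^2)=-4\pi^2\alpha.$$
Up to a sign convention, the left side is the Chern-Simons form in our
normalization. Since $s^*\alpha=0$ on the cusps,
$CS(M)=\pm4\pi^2\int_{M_0}s^*\alpha$.

Over the $i$-th cap of $Z$, the flat bundle has a flat subbundle with
contractible fibre $g_iB^+$, and $s|T_i$ is a section of it. Extend $s$ over
the cap inside this subbundle. Then $s^*\alpha=0$ on the caps. The class $z$
is represented by $M_0$ plus a rational chain in the caps, so
$\cs(z)=\int_{M_0}s^*\alpha$ in $\R/\Q$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k=k(M)$ be a non-real quadratic extension of the totally real field
$k_0$, so that $\delta$ generates $\Gal(k/k_0)$. Pass to a cover satisfying
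$(*)$, and put $w=z+\delta z$.

For $\sigma\in\Gal(\Qb/\Q)$, the embeddings $\sigma|k$ and $\sigma\delta|k$
are the two extensions of $\sigma|k_0$ to $k$. By Proposition \ref{galois},
$\sigma w=\sigma z+\sigma\delta z$ therefore depends only on $\sigma|k_0$. As
$k_0$ is totally real, $\delta\sigma$ and $\sigma$ agree on $k_0$. Hence
$\delta\sigma w=\sigma w$, and $\vol(\sigma w)=0$ by \eqref{odd}.

Theorem \ref{borel} now gives $w=0$. By \eqref{even}, $2\cs(z)=\cs(w)=0$ in
$\R/\Q$, and $CS(M)$ is rational by Proposition \ref{formula}.
\end{proof}

\end{document}
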